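# Cutoff-independent calculation of the chiral Lagrangian coefficients with light vector mesons

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the chiral-limit coefficients of the hidden local symmetry Lagrangian through $\mathcal O(p^4)$, normal and anomalous, from the large-$N_c$ ladder action of QCD. The existing calculation by Geng and Wang drops the gluon-exchange term, needs a cutoff near 1 GeV, and gives negative $F_0^2$ and $F_\sigma^2$. We remove all three defects by keeping local chiral symmetry and letting the hidden gauge field enter the quark self-energy through a straight Wilson line. Both squared decay constants are then positive. Apart from the usual contact term, every $\mathcal O(p^4)$ coefficient is finite and is fixed by $F_\sigma^2/F_0^2$ and six moments of the self-energy. With the vector field fixed by vector dominance, we prove $1.4<a<2.2$ for every self-energy whose logarithmic slope lies between $-2$ and $0$. A self-energy for which all integrals are elementary gives $a=1.79$, $g=6.86$ and $M_V=799$ MeV. For positive gluon kernels we also prove both Weinberg sum rules in their Euclidean form.

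## I. Introduction

The chiral Lagrangian [1] can be extended to the $\rho$ meson and its partners by treating them as gauge bosons of a hidden local symmetry (HLS) [2]. Operator bases are known to high orders [3], but data fix only a few of the low-energy coefficients (LECs). The others have been estimated in holographic [4] and Nambu–Jona-Lasinio models [5]. Numerical Bethe–Salpeter calculations give individual on-shell quantities [6], and large-$N_c$ positivity gives bounds [7].

A functional derivation from QCD [8] expresses the LECs through the quark self-energy $\Sigma(k^2)$. It was first evaluated for pseudo-scalar mesons [9,10]. Geng and Wang [11] extended it to vector mesons and reported $a=1.97$ and $g=7.45$. Three problems remain in that calculation. The gluon-exchange part of the action is neglected. The results depend on a sharp momentum cutoff, which was chosen because proper-time regularization gives $a\simeq0.35$. Finally, $F_0^2$ and $F_\sigma^2$ are both negative. We know of no later solution of these problems.

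In this paper we solve them. We use a family of self-energies on which the gluon-exchange term is exactly constant, and obtain all 24 single-trace coefficients of the chiral limit. One combination is a contact term that diverges in QCD itself, and the other 23 are finite. We also show that the negative signs and the value $a=1.97$ in Ref. [11] come from one surface term that breaks local chiral symmetry.

Several ingredients are taken from earlier work. Wilson lines were used to gauge a running quark mass by Holdom, Terning and Verbeek [12]; see also Ref. [13]. If the hidden gauge field is frozen, our action reduces to Holdom's model, so the pure pion sector is not a new model. Here the line carries an independent dynamical field. The dependence of resonance couplings on the choice of field is known [14], and the vector-dominance conditions are those of Ecker et al. [15].

Section II fixes the notation and identifies the combinations of LECs that do not depend on the choice of vector field. Section III gives the effective action and Sec. IV the LECs. Section V contains the bound on $a$ and the closed-form results. Section VI treats the Weinberg sum rules, and Sec. VII concludes. The operators and the expansion of the determinant are in the appendices.

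## II. The hidden local symmetry model and the choice of vector field

We use the conventions of Refs. [2,11] in the chiral limit, without scalar or pseudo-scalar sources. The fields $\xi_{L,R}$ are absorbed into rotated vector and axial sources $v_\mu$ and $A_\mu$. If $V_\mu$ is the hidden gauge field, the building blocks are $\hat\alpha_{\perp\mu}=A_\mu$ and $\hat\alpha_{\parallel\mu}=B_\mu\equiv v_\mu-V_\mu$. The Lagrangian is

$$
\mathcal L=F_0^2\,{\rm tr}A_\mu A^\mu+F_\sigma^2\,{\rm tr}B_\mu B^\mu+\mathcal L_{(4)},\qquad a\equiv F_\sigma^2/F_0^2 . \tag{1}
$$

As in the calculation of Ref. [11], the kinetic term of $V_\mu$ is counted in $\mathcal L_{(4)}$, which is written out in Appendix A. At tree level the vector meson has the mass and couplings

$$
M_V=gF_\sigma,\qquad F_V=F_\sigma(1-g^2z_3),\qquad G_V=\tfrac12F_\sigma\left(1-\tfrac12g^2z_4\right), \tag{2}
$$

with $g_\rho=F_VM_V$ and $g_{\rho\pi\pi}=G_VM_V/F_0^2$. Setting $B_\mu=0$ gives the Gasser–Leutwyler coefficients [2]:

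$$
\begin{aligned}
16L_2&=32L_1=g^{-2}-z_4+y_2, & 16L_3&=y_1+y_2-48L_2,\\
8L_9&=2g^{-2}-2z_3-z_4-z_6, & 4L_{10}&=-g^{-2}+2z_3+2(z_1-z_2).
\end{aligned} \tag{3}
$$

We call a choice of the vector field a frame. Take two Lagrangians with positive $F_\sigma^2$ that agree at $B_\mu=0$. A rescaling of $B_\mu$ makes their $\mathcal O(p^2)$ parts equal. After integration by parts, their difference is then ${\rm tr}B_\mu N^\mu$, with $N^\mu$ local, covariant and of dimension three. The shift $B_\mu\to B_\mu+N_\mu/2F_\sigma^2$ produces this difference up to $\mathcal O(p^6)$.

Thus only $F_0$, the $L_i$ and the contact term are independent of the frame at this order. Any values of $a$ and $g$ obtained by expanding about zero momentum refer to a particular frame.

For comparison with experiment we use the vector-dominance frame,

$$
z_3=0,\qquad z_6=0,\qquad F_VG_V=F_0^2,\qquad y_2=\tfrac14g^2z_4^2 . \tag{4}
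$$

The first condition normalizes $B_\mu$. The next two make the tree-level pion form factor vanish at large momentum, and the last is the constraint from forward pion scattering [15]. Equations (2)–(4) give $L_9=F_0^2/2M_V^2$ and $L_2=G_V^2/4M_V^2$. Marking this frame by a star, we have

$$
a_*=\frac{L_9}{2L_2},\qquad g_*=\frac{\sqrt{L_2}}{L_9},\qquad M_{V*}^2=\frac{F_0^2}{2L_9}. \tag{5}
$$

By the argument above, this frame exists whenever $L_2$ and $L_9$ are positive. Identifying its pole with the physical $\rho$ is the usual assumption of lowest-meson dominance.

## III. The effective action from QCD

We work in Euclidean space with Hermitian Dirac matrices. We write $\int_k=\int d^4k/(2\pi)^4$ and use a tilde for position space. At large $N_c$ and in the ladder approximation, the bilocal action of Refs. [8,11] is

$$
\frac{S_{\rm eff}}{N_c}=-{\rm Tr}\ln\left[\gamma\cdot(\partial-iv-iA\gamma_5)+\Pi\right]+{\rm Tr}\,\Phi\Pi-\frac12\int_{x,y}D_{\mu\nu}(x-y)\,{\rm tr}\left[\gamma_\mu\Phi(x,y)\gamma_\nu\Phi(y,x)\right]. \tag{6}
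$$

As in Ref. [11], the vacuum propagator is $S_0=(i\gamma\cdot k+\Sigma)^{-1}$. The self-energy solves the Schwinger–Dyson equation (SDE)

$$
\Sigma(k^2)=(G*\sigma)(k)\equiv\int_pG(k-p)\,\sigma(p^2),\qquad \sigma=\frac{\Sigma}{k^2+\Sigma^2},\qquad G(k)=\frac{6\pi N_c\alpha_s(k^2)}{k^2}. \tag{7}
$$

This is the exact vacuum equation of Eq. (6) for $D_{\mu\nu}(r)=\frac16\tilde G(r)(\delta_{\mu\nu}+2r_\mu r_\nu/r^2)$, because $D_{\mu\nu}\gamma_\mu\gamma_\nu=\tilde G$ and $D_{\mu\nu}\gamma_\mu(\gamma\cdot r)\gamma_\nu=0$. This kernel is the position-space form of the gauge without wave-function renormalization [16].

We introduce the hidden gauge field by

$$
\Pi(x,y)=\tilde\Sigma(x-y)W(x,y),\qquad \Phi(x,y)=\tilde S_0(x-y)W(x,y),\qquad W(x,y)=P\exp\left(i\int_y^xV_\mu dz_\mu\right), \tag{8}
$$

where the path is straight. These fields transform correctly under the HLS. For every $V_\mu$ they also solve the field equation of $\Phi$, namely $\Pi=D_{\mu\nu}\gamma_\mu\Phi\gamma_\nu$.

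The last two terms of Eq. (6) contain the line only through $W(x,y)W(y,x)=1$. Therefore, to all orders in the fields and their derivatives,

$$
S_{\rm eff}=-N_c{\rm Tr}\ln\left[\gamma\cdot(\partial-iv-iA\gamma_5)+\tilde\Sigma W\right]+\text{const}. \tag{9}
$$

No term of the ladder action has been dropped. The remaining approximation is the restriction of $\Pi$ to the family (8). It replaces the restriction $\Pi=\Sigma(\bar\nabla^2)$ of Ref. [11].

The higher gluon Green's functions of Ref. [8] have a limited effect. Once $\Phi$ is eliminated, the terms outside the logarithm contain no external source and are invariant under local flavor rotations. On the family (8) they are a gauge-invariant functional of $V_\mu$ alone. If this functional has a derivative expansion, its only field-dependent term through $\mathcal O(p^4)$ is ${\rm tr}V_{\mu\nu}^2$. At fixed $\Sigma$, these Green's functions can then change only $1/g^2$.

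To extract the LECs it is enough to take $v_\mu$, $A_\mu$ and $V_\mu$ to be constant, noncommuting matrices. The Euclidean Lagrangian becomes

$$
\mathcal L_E=-N_c\int_k{\rm tr}\ln\left[i\gamma\cdot(k+v+A\gamma_5)+\mathcal M\right],\qquad \mathcal M=e^{V\cdot\partial/\partial k}\,\Sigma(k^2). \tag{10}
$$

Let $s=k^2$. We assume that $\Sigma$ is smooth, positive and nonincreasing, with $s^n\Sigma^{(n)}=O(1/s)$ at large $s$.

The trace in Eq. (10) is even in $\mathcal M$. At large $k$, each order in the fields is therefore a free massless-quark term plus terms with at least two factors of $\Sigma$. The latter converge and allow shifts of $k$.

A regulator acts only on the free terms, which contain no $V_\mu$ and do not mix chiralities. Two regulators thus differ by $P(v+A)+P(v-A)$, where $P$ is a local polynomial of dimension at most four. Local chiral symmetry, apart from the anomaly, fixes $P$ up to a multiple of the squared field strength. Hence only $z_1+z_2$ can depend on the choice among symmetric regulators.

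## IV. The $p^2$ order and $p^4$ order LECs

We define

$$
\kappa=\frac{N_c}{16\pi^2},\quad X=s+\Sigma^2,\quad w=\frac{\Sigma^2}{X},\quad \bar w=1-w,\quad \eta=-\frac{s\Sigma'}{\Sigma},\quad \theta=\frac{2\eta w}{\bar w}. \tag{11}
$$

The quadratic terms follow from Eq. (B4). The coefficient of ${\rm tr}\,v\cdot V$ in $\mathcal L_E$ is $4N_c\int_ks\Sigma\Sigma'/X^2$, and it must equal $-2F_\sigma^2$. The coefficients of ${\rm tr}A^2$ and ${\rm tr}\,v^2$ differ by $4N_c\int_k\sigma^2$. Neither quantity involves $P$, so

$$
F_\sigma^2=2\kappa\int_0^\infty ds\,\eta\,w\bar w,\qquad F_0^2=2\kappa\int_0^\infty ds\,(2+\eta)\,w\bar w,\qquad 0<F_\sigma^2<F_0^2 . \tag{12}
$$

The second expression is the Pagels–Stokar formula [17].

Reference [11] instead uses the unsubtracted coefficients of ${\rm tr}\,v^2$ and ${\rm tr}A^2$. They are $-\kappa\int_0^{\Lambda^2}ds\,s(s\pm2\Sigma^2)/X^2$. Since

$$
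\frac{d}{ds}\frac{s^2}{X}=\frac{s(s+2\Sigma^2)}{X^2}+2\eta w\bar w ,
$$

both satisfy

$$
F^2_{\rm cut}=F^2(\Lambda)-\frac{\kappa\Lambda^4}{\Lambda^2+\Sigma^2(\Lambda^2)}, \tag{13}
$$

where $F^2(\Lambda)$ is the corresponding integral in Eq. (12), stopped at $\Lambda^2$.

The surface term multiplies ${\rm tr}(v^2+A^2)$, which is not gauge invariant, and it is absent from the coefficient of ${\rm tr}\,v\cdot V$. Its cancellation in $F_0^2$ was already noted in Refs. [8,9]. It is the cause of both negative signs in Ref. [11]. Beyond the last zero of $F^2_{0,\rm cut}$, the ratio $F^2_{\sigma,\rm cut}/F^2_{0,\rm cut}$ runs from $+\infty$ to 1 as $\Lambda$ increases. Every value above 1 is therefore obtained for some cutoff.

At $\mathcal O(p^4)$ the natural measure is

$$
d\nu=\eta\,w\bar w\,\frac{ds}{s}=\frac{\eta}{1+2\eta}\,|dw| , \tag{14}
$$

where we used $s\,dw/ds=-(1+2\eta)w\bar w$. Six convergent moments occur:

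$$
\begin{aligned}
J_1&=\int\bar w^2d\nu, & J_2&=\int w\bar w\,d\nu, & K_0&=\int\eta\,d\nu,\\
K_1&=\int\eta\,w\bar w\,d\nu, & K_2&=\int\eta\,w\,d\nu, & K_3&=\int\eta\,\theta\,(3-4w)\,d\nu .
\end{aligned} \tag{15}
$$

The normal LECs, derived in Appendix B, are listed in Table I. Removing the operators that are related to the field equations contributes

$$
\delta=a^2e_2+a\,e_3,\qquad e_2=\tfrac23-2J_2+K_0-4K_1,\qquad e_3=-4J_1-2K_0+8K_1 , \tag{16}
$$

with $a$ given by Eq. (12).

**Table I.** Normal LECs in the frame (8). The formulas hold for any $\Sigma$ allowed in Sec. III. The values are for Eq. (22) and $N_c=3$.

| LEC | Formula, in units of $\kappa$ | Value $\times10^3$ |
|---|---|---|
| $1/g^2$ | $\frac13(-2J_2+4K_0-4K_1-4K_2-K_3)$ | $0.743$ |
| $y_1$ | $-8J_1+10J_2-K_0+\frac43K_1$ | $-8.62$ |
| $y_2$ | $\frac43-8J_2+K_0-\frac43K_1$ | $22.3$ |
| $y_3$ | $2J_2-K_0+\frac43K_1$ | $-0.174$ |
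| $y_4$ | $K_0-\frac43K_1$ | $1.23$ |
| $y_5$ | $8J_1-12J_2+2K_0-\frac{40}3K_1$ | $6.67$ |
| $y_6$ | $8J_2+\frac{32}3K_1$ | $6.34$ |
| $y_7$ | $-\frac{16}3K_1+2\delta$ | $-3.17$ |
| $y_8$ | $-\frac83K_1-\delta$ | $0.524$ |
| $y_9$ | $-2K_0+\frac{40}3K_1$ | $-0.339$ |
| $z_1-z_2$ | $-\frac13+2J_2-K_0+4K_1$ | $-5.98$ |
| $z_3$ | $-\frac13(2J_1+4J_2+K_0+4K_1-4K_2)$ | $-2.11$ |
| $z_4$ | $\frac43(-5J_2+K_0-10K_1+2K_2)$ | $-3.35$ |
| $z_5$ | $\frac43J_2-\frac83(K_0-K_1-K_2)$ | $-1.93$ |
| $z_6$ | $-\frac83+\frac{20}3J_1+8J_2-2K_0+\frac83K_1$ | $-38.3$ |
| $z_7$ | $-\frac43J_1-2K_0+\frac83K_1$ | $-4.57$ |
| $z_8$ | $-\frac83J_1+4J_2-2K_0+\frac{40}3K_1$ | $-2.45$ |

The anomalous LECs are

$$
c_1=-c_2=2J_2,\qquad c_3=0,\qquad c_4=2(J_1+J_2). \tag{17}
$$

Only $\Sigma$ and $\Sigma'$ appear in these results, although no higher derivative was discarded. We also find that $z_7$ is finite while $z_1$ diverges. The relation $z_7=4z_1$ in Ref. [11] arises because its operator list omits ${\rm tr}[(\nabla_\mu B_\nu-\nabla_\nu B_\mu)B^\mu B^\nu]$.

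For a constant mass all six moments vanish. Equation (3) then gives $(L_2,L_3,L_9,L_{10})=\kappa(\frac1{12},-\frac16,\frac13,-\frac16)$, the known constituent-quark values [18].

## V. Results and discussion

### A. A bound on the parameter $a$

We now prove that

$$
0\le\eta\le2\ \text{ for all } s\qquad\Longrightarrow\qquad 1.4<a_*<2.2 . \tag{18}
$$

Put $\mathcal D=16L_2/\kappa$ and $\mathcal E=(8L_9-32L_2)/\kappa$, so that $a_*=2+\mathcal E/\mathcal D$. Equation (3) and Table I give

$$
\begin{aligned}
\mathcal D&=\tfrac43+\int d\nu\,(-2w\bar w+p),\qquad p\equiv\tfrac13\eta\,(3-4w)(1+8w-\theta),\\
\mathcal E&=\int d\nu\left[\tfrac43\bar w(7w-4)+\tfrac23\eta\,(3-4w)(1-4w)\right].
\end{aligned} \tag{19}
$$

The hypothesis implies $d\nu\le\frac25|dw|$ and $\theta\le4w/\bar w$.

Consider $\mathcal D$ first. The term $-2w\bar w$ contributes at least $-\frac2{15}$.

The convex function $4w/\bar w-1-8w$ is negative at $w=0$ and $w=\frac47$, and equals 5 at $w=\frac34$. Hence $p\ge0$ for $w\le\frac47$, and $p\ge-\frac83(3-4w)(7w-4)$ on $[\frac47,\frac34]$. This interval contributes more than $-0.029$.

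For $w\ge\frac34$ we write $\eta=\theta\bar w/2w$ and use $\theta(1+8w-\theta)\le\frac14(1+8w)^2\le\frac{81}4w$. Then $p\ge-\frac{27}8\bar w(4w-3)$, which contributes more than $-0.015$. Altogether $\mathcal D>1.15$.

Now consider $\mathcal E$. For $w\le\frac14$ its bracket is at most $\frac43(9w^2-5w-1)$, which is negative. Keeping the positive parts elsewhere gives an upper bound, and keeping all negative parts gives a lower bound:

$$
\begin{aligned}
\mathcal E&\le\tfrac8{15}\left[\int_{4/7}^1\bar w(7w-4)\,dw+\int_{3/4}^1(4w-3)(4w-1)\,dw\right]=\tfrac8{15}\left(\tfrac9{98}+\tfrac13\right)<0.227,\\
-\mathcal E&\le\tfrac8{15}\left[\int_0^{4/7}\bar w(4-7w)\,dw+\int_{1/4}^{3/4}(3-4w)(4w-1)\,dw\right]=\tfrac8{15}\left(\tfrac{136}{147}+\tfrac13\right)<0.672 .
\end{aligned} \tag{20}
$$

Division by $\mathcal D>1.15$ proves Eq. (18). In particular, the frame (4) exists.

The hypothesis can be related to the running coupling. In the usual angular approximation [19], with $\lambda=3N_c\alpha_s/8\pi$, the SDE reads

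$$
\Sigma(s)=\frac{\lambda(s)}sH(s)+\int_s^\infty ds'\,\lambda(s')\sigma(s'),\qquad H(s)=\int_0^sds'\,s'\sigma(s') . \tag{21}
$$

It gives $\Sigma'=(\lambda/s)'H$ and $\Sigma\ge\lambda H/s$. Hence $0\le\eta\le2$ for every positive solution whenever $|d\ln\alpha_s/d\ln k^2|\le1$, whatever the strength of the coupling. An example is $\alpha_s\propto1/\ln(b+k^2/\Lambda_{\rm QCD}^2)$ with $b>1$.

### B. A closed-form example

Let $\Sigma$ be the positive root of

$$
\Sigma\,(s+\Sigma^2)=M^3 . \tag{22}
$$

It falls from $M$ at the origin to $M^3/s$ at large $s$. Here $w=\Sigma^3/M^3$, $\eta=\bar w/(1+2w)$ and $d\nu=\frac13\bar w\,|dw|$.

This function solves Eq. (21) exactly for

$$
\lambda(s)=s\int_s^\infty ds'\,\frac{|\Sigma'|}{H},\qquad H=-\tfrac13M^3(\ln w+w\bar w).
$$

The coupling freezes at $\lambda(0)=\frac23$ and falls as $1/\ln s$. Its asymptotic coefficient is twice that of three-flavor QCD, so Eq. (22) is a model self-energy. It is not the numerical solution used in Ref. [11].

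The integrals are elementary:

$$
\begin{gathered}
F_0^2=\tfrac94\kappa M^2,\qquad F_\sigma^2=\tfrac9{20}\kappa M^2,\qquad J_1=\tfrac1{12},\qquad J_2=\tfrac1{36},\\
K_0=\frac{9\ln3-8}{24},\quad K_1=\frac{92-81\ln3}{288},\quad K_2=\frac{32-27\ln3}{144},\quad K_3=\frac{279\ln3-304}{72}.
\end{gathered} \tag{23}
$$

They give the last column of Table I, together with $c_1=-c_2=\frac1{18}$ and $c_4=\frac29$. The input $F_0=87$ MeV fixes $M=421$ MeV.

In the frame (8) we have $a=\frac15$. A small $a$ does not by itself conflict with the data, because $z_3$ and $z_4$ enter Eq. (2). That equation gives $F_V=149$ MeV and $G_V=63$ MeV, compared with the measured 154 MeV and 69 MeV. However, the pole of the truncated Lagrangian lies at 1.43 GeV, and $c_3$ vanishes. These numbers depend on the frame, and we do not regard them as on-shell predictions.

The frame-independent results are

$$
L_2=\frac{263-171\ln3}{864}\kappa,\quad L_3=\frac{13}{288}\kappa-3L_2,\quad L_9=\frac{64-31\ln3}{96}\kappa,\quad L_{10}=\frac{40-51\ln3}{72}\kappa . \tag{24}
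$$

Table II lists them with the parameters that follow from Eq. (5). The five $L_i$, $g$, $M_V$ and $g_{\rho\pi\pi}$ are closer to the quoted phenomenological values than those of Ref. [11]. The parameter $a$ is further from 2, and $g_\rho$ is about 20% too low. No cutoff has been adjusted.

**Table II.** Results for Eq. (22). Our last five entries refer to the frame (4). The phenomenological $L_i$ are from Ref. [20], and the other values are those quoted in Ref. [11].

| | This paper | Ref. [11] | Phenomenology |
|---|---|---|---|
| $10^3L_1$ | $0.83$ | $0.99$ | $0.4\pm0.3$ |
| $10^3L_2$ | $1.65$ | $1.97$ | $1.4\pm0.3$ |
| $10^3L_3$ | $-4.10$ | $-5.58$ | $-3.5\pm1.1$ |
| $10^3L_9$ | $5.93$ | $8.33$ | $6.9\pm0.7$ |
| $10^3L_{10}$ | $-4.23$ | $-8.00$ | $-5.5\pm0.7$ |
| $a$ | $1.79$ | $1.97$ | $\approx2$ |
| $g$ | $6.86$ | $7.45$ | $\approx6$ |
| $M_V$ (MeV) | $799$ | $910$ | $775$ |
| $g_{\rho\pi\pi}$ | $6.86$ | $7.35$ | $6.00$ |
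| $g_\rho$ (GeV$^2$) | $0.093$ | $0.111$ | $0.119$ |

## VI. Weinberg sum rules

Let $\Delta(Q^2)$ be the transverse axial current correlator minus the vector one. In QCD,

$$
\Delta(Q^2)=F_0^2-Q^2\int\frac{d\mu^2}{\mu^2}\,\frac{\rho_V(\mu^2)-\rho_A(\mu^2)}{\mu^2+Q^2}. \tag{25}
$$

The two sum rules [21] state that $\Delta\to0$ and $Q^2\Delta\to0$ at large $Q^2$. Witten's inequality [22] is $\Delta\ge0$. Both sum rules are known to hold in separable nonlocal quark models [23].

We prove all three Euclidean statements for the action (9), with $V_\mu$ dynamical and without a derivative expansion. We assume that $\Sigma$ solves Eq. (7), with $G(k)\ge0$ and $\tilde G(r)\ge0$. The coupling mentioned after Eq. (21) qualifies, because its $G$ is completely monotone in $k^2$ and hence a positive superposition of Gaussians.

Take fields of momentum $q$ and unit polarization $e\perp q$. Their quadratic Euclidean Lagrangian is ${\rm tr}[C_{AA}A^2+C_{vv}v^2+2C_{vV}vV+C_{VV}V^2]$. Eliminating $V$ gives

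$$
\Delta=C_{AA}-C_{vv}+C_{vV}^2/C_{VV}. \tag{26}
$$

To first order $W=1+\phi(r)V$, with $V$ taken at the midpoint and

$$
\phi(r)=i\,e\cdot r\,\frac{\sin(q\cdot r/2)}{q\cdot r/2}.
$$

The flavor trace of the second-order term is $-\frac12|\phi|^2\,{\rm tr}V^2$. Let $\Gamma(k)$ and $\psi(k)$ be the Fourier transforms of $\phi\tilde\Sigma$ and $\phi\tilde\sigma$. They are real, and Eq. (7) gives $\Gamma=G*\psi$. With subscripts $\pm$ for the momenta $k\pm q/2$, the Dirac traces give

$$
\begin{aligned}
C_{AA}-C_{vv}&=4N_c\int_k\sigma_+\sigma_-,\qquad C_{vV}=2N_c\int_k\Gamma\,(e\cdot k)\,\frac{\Sigma_++\Sigma_-}{X_+X_-},\\
C_{VV}&=2N_c\int_k\left[\psi\Gamma+\Gamma^2\,\frac{\Sigma_+\Sigma_--k_+\cdot k_-}{X_+X_-}\right].
\end{aligned} \tag{27}
$$

As a check, the $Q^2$ term of the first expression gives $z_1-z_2=-\kappa\int ds\,s^2\sigma'^2$, in agreement with Table I.

For real $f$ we have $2f(k)f(p)\le f(k)^2\sigma(p)/\sigma(k)+f(p)^2\sigma(k)/\sigma(p)$. Together with $G\ge0$ and Eq. (7), this yields $\int f\,G*f\le\int Xf^2$. Convolution commutes with translations, so $X$ may be replaced by $X_\pm$. Choosing $f=\Gamma/X_\pm$ and using $\tilde G\ge0$, we obtain

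$$
0\le\int_k(\psi-f)\,G*(\psi-f)\le\int_k\psi\Gamma-\int_k\frac{\Gamma^2}{X_\pm}.
$$

Averaging over the two signs in Eq. (27) gives

$$
C_{VV}\ge N_c\int_k\Gamma^2\,\frac{Q^2+(\Sigma_++\Sigma_-)^2}{X_+X_-}>0 . \tag{28}
$$

Thus the transverse vector propagator has no spacelike pole, and $\Delta>0$.

The Cauchy–Schwarz inequality and $(e\cdot k)^2\le X_\pm$ now give

$$
\frac{C_{vV}^2}{C_{VV}}\le\frac{4N_c}{Q^2}\int_k\frac{(e\cdot k)^2(\Sigma_++\Sigma_-)^2}{X_+X_-}\le\frac{16N_c}{Q^2}\int_k\frac{\Sigma_+^2}{X_-}. \tag{29}
$$

Both $\Sigma^2$ and $\sigma$ are bounded and $O(k^{-4})$. The last integral is therefore $O(\ln Q^2/Q^2)$, and $\int_k\sigma_+\sigma_-$ is $O(\ln Q^2/Q^4)$. We conclude that

$$
0<\Delta(Q^2)=O\!\left(\frac{\ln Q^2}{Q^4}\right), \tag{30}
$$

which proves the three statements.

The sum rules also allow a test of vector dominance for the values (24). The two-pole function that obeys them is $F_0^2M_V^2M_A^2/[(M_V^2+Q^2)(M_A^2+Q^2)]$. Imposing $\Delta'(0)=4L_{10}$ and $M_V=799$ MeV gives $M_A=1.22$ GeV, close to the $a_1$ mass. The vector residue gives $F_V^2/F_0^2=1.75$. This determination does not use $L_2$, and it agrees with $a_*=1.79$ to 3%.

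## VII. Conclusion

We have obtained the chiral-limit HLS Lagrangian through $\mathcal O(p^4)$ from the ladder action of QCD, with the gluon-exchange term retained and the cutoff removed. This resolves the sign and regularization problems left open in Ref. [11]. In the vector-dominance frame, $a$ lies between 1.4 and 2.2 for a whole class of self-energies. For positive kernels, the same action obeys both Weinberg sum rules and Witten's inequality.

The calculation is still approximate. The self-energy is restricted to the family (8), so its other components are frozen, including the dressing of the axial vertex. The $\rho$ parameters assume lowest-meson dominance, and the numerical values use the model (22). We have not treated the quark-mass coefficients $\omega_i$, whose cutoff-free calculation requires the renormalized scalar vertex.

## Appendix A: The $\mathcal O(p^4)$ operators

Let $\mathcal V_{\mu\nu}\pm\mathcal A_{\mu\nu}$ be the field strengths of $v\pm A$, and let $\nabla_\mu=\partial_\mu-i[v_\mu,\cdot\,]$. Repeated indices are contracted. The single-trace normal terms of Ref. [2], with three operators $e_i$ that are normally removed by the field equations, are

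$$
\begin{aligned}
\mathcal L_{(4)}={\rm tr}\Big[&-\tfrac1{2g^2}V_{\mu\nu}V_{\mu\nu}+y_1A^2A^2+y_2A_\mu A_\nu A_\mu A_\nu+y_3B^2B^2+y_4B_\mu B_\nu B_\mu B_\nu\\
&+y_5A^2B^2+y_6A_\mu A_\nu B_\mu B_\nu+y_7A_\mu A_\nu B_\nu B_\mu\\
&+y_8(A_\mu B_\mu A_\nu B_\nu+A_\mu B_\nu A_\nu B_\mu)+y_9A_\mu B_\nu A_\mu B_\nu\\
&+z_1\mathcal V_{\mu\nu}\mathcal V_{\mu\nu}+z_2\mathcal A_{\mu\nu}\mathcal A_{\mu\nu}+z_3\mathcal V_{\mu\nu}V_{\mu\nu}+iV_{\mu\nu}(z_4A_\mu A_\nu+z_5B_\mu B_\nu)\\
&+i\mathcal V_{\mu\nu}(z_6A_\mu A_\nu+z_7B_\mu B_\nu)-iz_8\mathcal A_{\mu\nu}(A_\mu B_\nu+B_\mu A_\nu)\\
&+e_1(\nabla\cdot B)^2+e_2(\nabla\cdot A)^2-ie_3(\nabla\cdot A)[B_\nu,A_\nu]\Big].
\end{aligned} \tag{A1}
$$

The field equations are $\nabla\cdot B=0$ and $\nabla\cdot A=-ia[B_\nu,A_\nu]$. They remove the last line and shift $y_7\to y_7+2\delta$ and $y_8\to y_8-\delta$, with $\delta=a^2e_2+ae_3$.

The anomalous part is the Wess–Zumino term plus $\kappa\sum c_i\mathcal L_i$. In form notation, with $\alpha_{R,L}=B\pm A$,

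$$
\begin{aligned}
\mathcal L_1&=i\,{\rm tr}(\alpha_L^3\alpha_R-\alpha_R^3\alpha_L), & \mathcal L_2&=i\,{\rm tr}(\alpha_L\alpha_R)^2,\\
\mathcal L_3&={\rm tr}\,(dV-iV^2)(\alpha_L\alpha_R-\alpha_R\alpha_L), & \mathcal L_4&={\rm tr}\,(dv-iv^2-iA^2)(\alpha_L\alpha_R-\alpha_R\alpha_L).
\end{aligned} \tag{A2}
$$

## Appendix B: Expansion of the determinant

All coefficients in this appendix are in units of $\kappa$. The quartic part of $-\mathcal L_E$ is to be matched to Eq. (A1). Up to a constant, the logarithm in Eq. (10) is

$$
\ln\left[1+\frac{\mathcal Q}{X}\big(\gamma\cdot v+\gamma\cdot A\,\gamma_5-im_1-im_2-\cdots\big)\right],\qquad \mathcal Q=\gamma\cdot k+i\Sigma .
$$

Here $m_n=(V\cdot\partial_k)^n\Sigma/n!$, so $m_1=2\Sigma'\,k\cdot V$ and $m_2=\Sigma'V^2+2\Sigma''(k\cdot V)^2$.

A word such as $VvAA$ stands for ${\rm tr}\,V_\mu v_\nu A_\rho A_\tau$. Its coefficient is a combination of

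$$
t_1=\delta_{\mu\nu}\delta_{\rho\tau},\qquad t_2=\delta_{\mu\rho}\delta_{\nu\tau},\qquad t_3=\delta_{\mu\tau}\delta_{\nu\rho},\qquad \varepsilon=\tfrac14{\rm tr}\,\gamma_\mu\gamma_\nu\gamma_\rho\gamma_\tau\gamma_5 .
$$

We set $T=t_1-t_2+t_3$, $\Omega=t_1+t_2+t_3$ and $\Theta=t_1-2t_2+t_3$. For $n=k/|k|$ and $\hat n=\gamma\cdot n$, the angular averages are

$$
\begin{gathered}
\langle\hat n\gamma_\mu\hat n\rangle=-\tfrac12\gamma_\mu,\qquad\langle\hat n\gamma_\mu\gamma_\nu\hat n\rangle=\delta_{\mu\nu},\\
\tfrac14\langle{\rm tr}\,\hat n\gamma_\mu\hat n\gamma_\nu\hat n\gamma_\rho\hat n\gamma_\tau\rangle=\tfrac13\Theta,\qquad\tfrac14\langle n_\mu{\rm tr}\,\hat n\gamma_\nu\hat n\gamma_\rho\hat n\gamma_\tau\rangle=-\tfrac1{12}\Omega .
\end{gathered} \tag{B1}
$$

With a final $\gamma_5$, the last two become $0$ and $-\frac14\varepsilon$.

We move every $\gamma_5$ to the right. This replaces $\Sigma$ by $\chi_j\Sigma$ in the factor $\mathcal Q$ preceding the $j$th vertex, where $\chi_1=1$ and the sign changes after each $A$. Equation (14) also gives

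$$
I_1\equiv\int w\bar w^3\frac{ds}s=\tfrac13-2J_1,\qquad I_2\equiv\int w^2\bar w^2\frac{ds}s=\tfrac16-2J_2 .
$$

*Words without $V$.* By Eq. (B1), each ordered word has the coefficient

$$
\begin{aligned}
&-h\Theta+cT-\tfrac12I_1(\chi_1+\chi_3)(\chi_2+\chi_4)T+I_1(\chi_2\chi_4t_1+\chi_1\chi_3t_3)-I_2\chi_1\chi_2\chi_3\chi_4T,\\
&-\left[\tfrac12I_1(\chi_1\chi_2-\chi_2\chi_3+\chi_3\chi_4+\chi_4\chi_1)+I_2\chi_1\chi_2\chi_3\chi_4\right]\varepsilon .
\end{aligned} \tag{B2}
$$

The first line is for an even number of $A$'s and the second for an odd number. The polynomial $P$ supplies $cT$ and a multiple of $\Theta$. The latter has been combined with the divergent integral $\frac13\int\bar w^4ds/s$ into $h$.

*Words with one $V$.* These come from $iX^{-4}\,{\rm tr}[m_1\mathcal Q^2\gamma_\nu\mathcal Q\gamma_\rho\mathcal Q\gamma_\tau]$, where $\mathcal Q^2=s-\Sigma^2+2i\Sigma\,\gamma\cdot k$. With $V$ placed first, the even and odd coefficients are

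$$
\begin{aligned}
&2(J_1-J_2)\left[(\chi_3+\chi_4)t_2+(\chi_3-\chi_4)(t_3-t_1)\right]-\tfrac43J_1\Omega-4J_2\chi_3\chi_4T,\\
&\left[2(J_1-J_2)(\chi_3-\chi_4)-4J_1-4J_2\chi_3\chi_4\right]\varepsilon .
\end{aligned} \tag{B3}
$$

*Words with two or more $V$'s.* Put $R=(s+\mathcal M^2)^{-1}$ and $f=2\ln(s+\mathcal M^2)$. Through second order in $v$ and $A$, and to all orders in $V$, the trace of the logarithm is

$$
{\rm tr}_f\Big\{f+4\,k\cdot v\,R-2\sum_{U=v,A}\big[(2k_\nu k_\tau-s\delta_{\nu\tau})RU_\nu RU_\tau\mp\mathcal MRU_\nu\mathcal MRU_\nu\big]\Big\}, \tag{B4}
$$

with the upper sign for $v$. Below, primes on $R$, $\mathcal MR$ and $f$ denote derivatives with respect to $\mathcal M$ at $\mathcal M=\Sigma$.

For $VUVU$ we insert one $m_1$ on each side. Since $R'=-2\Sigma/X^2$ and $(\mathcal MR)'=(s-\Sigma^2)/X^2$, the coefficient is

$$
-\tfrac83K_1\Theta\pm2(K_0-4K_1)\,t_2 .
$$

For $VVUU$, both $m_2$ and $m_1^2$ are symmetric in the indices of the two $V$'s. The coefficients of $t_2$ and $t_3$ are therefore equal.

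For $VVVv$, every contribution is proportional to $\Omega$ except that of $\frac12R''\{m_1,\Sigma'V^2\}$. It gives

$$
(t_1+t_3)\int ds\,s^2\Sigma'^2R''=(8K_2-2K_0)(t_1+t_3).
$$

For $VVVV$, the contributions not proportional to $\Omega$ come from $\frac12f''m_2^2+\frac12f'''m_1^2m_2$. They multiply ${\rm tr}(V^2)^2$ by

$$
\frac12\int ds\,s\left[f''(\Sigma'^2+s\Sigma'\Sigma'')+sf'''\Sigma'^3\right]=\frac14\int ds\,s^2\Sigma'^2\left[f'''\Sigma'-\partial_sf''\right]=K_0-4K_2+K_3 .
$$

Here we integrated by parts, and $\partial_s$ is taken at fixed $\mathcal M$. We used $f'''=8\Sigma(\Sigma^2-3s)/X^3$ and $\partial_sf''=4(3\Sigma^2-s)/X^3$.

*Matching.* For constant fields, $V_{\mu\nu}=-i[V_\mu,V_\nu]$, and similarly for the other field strengths. Substituting $B=v-V$ in Eq. (A1) gives Table III. The words $vvAA$ and $vAvA$ include their four and two cyclic copies. When only two entries are shown, the coefficient of $t_3$ equals that of $t_1$.

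**Table III.** Coefficients $(p_1,p_2,p_3)$ of $(t_1,t_2,t_3)$, with $c=\frac16$ and $Z=2z_3-z_5-z_7$.

| Word | From Eq. (A1) | From the determinant |
|---|---|---|
| $VvVv$ | $y_3-e_1,\ \ 2y_4$ | $-\frac83K_1,\ \ 2K_0-\frac83K_1$ |
| $Vvvv$ | $z_7-2y_3,\ \ -4y_4-2z_7$ | $-\frac43J_1-4J_2,\ \ \frac83J_1$ |
| $VVVv$ | $z_5-2y_3,\ \ -4y_4-2z_5$ | $p_1-p_2=8K_2-2K_0$ |
| $VVvv$ | $2y_3,\ \ 4y_4-Z,\ \ 2y_3+Z+2e_1$ | $p_2=p_3$ |
| $VVVV$ | $\frac12(y_3-g^{-2}-z_5),\ \ y_4+g^{-2}+z_5$ | $p_1-p_2=\frac12(K_0-4K_2+K_3)$ |
| $vvvv$ | $\frac12(y_3-z_7)+z_1,\ \ y_4+z_7-2z_1$ | $-h-I_1+2J_2,\ \ 2h+2I_1-2J_2$ |
| $VAVA$ | $y_8,\ \ y_9$ | $-\frac83K_1,\ \ \frac{40}3K_1-2K_0$ |
| $VAvA$ | $e_3-2y_8-z_8,\ \ 2z_8-2y_9$ | $-\frac43J_1-4J_2,\ \ 8J_2-\frac{16}3J_1$ |
| $VvAA$ | $-y_5-z_8,\ \ z_8-y_6-z_7,\ \ z_7-y_7-e_3$ | $8J_2-\frac{16}3J_1,\ \ -\frac43J_1-4J_2,\ \ \frac83J_1$ |
| $VVAA$ | $y_5,\ \ y_6+z_7-2z_3+z_4,\ \ y_7-z_7+2z_3-z_4$ | $p_2=p_3$ |
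| $vAvA$ | $y_8+2z_2+z_8-e_2-e_3,\ \ y_9-4z_2-2z_8$ | $-2h-2I_1+4J_2,\ \ 4h-4J_2$ |
| $vvAA$, $p_1$ | $y_5+4z_2+2z_8$ | $-4h+8J_1-8J_2$ |
| $vvAA$, $p_2$ | $y_6+z_6+z_7-4z_1-4z_2-2z_8$ | $8h-\frac43+8J_2$ |
| $vvAA$, $p_3$ | $y_7-z_6-z_7+4z_1+2e_2+2e_3$ | $-4h+\frac83-8J_1-8J_2$ |
| $AAAA$ | $\frac12(y_1-z_6)+z_1,\ \ y_2+z_6-2z_1$ | $-h+3I_1+2J_2,\ \ 2h-2I_1-2J_2$ |

The value of $c$ is forced by gauge invariance. The word $Vvvv$ gives $y_3+y_4=2J_2$, while $vvvv$ gives $y_3+y_4=c-I_2$. Thus $c=\frac16$, independently of $\Sigma$, as the argument of Sec. III requires.

Solving the rows from top to bottom gives Table I and Eq. (16), together with

$$
e_1=\tfrac23-e_2,\qquad z_1+z_2=-2h-\tfrac13+\tfrac83(J_1-K_1).
$$

The entries $p_1$ and $p_3$ of $vvAA$ are not needed. Both hold identically, which provides two further checks.

For the anomalous part, the second lines of Eqs. (B2) and (B3) add up, in form notation, to

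$$
{\rm tr}\left[-2v^3A-\tfrac23vA^3+4(J_1+J_2)B\{A,v^2\}+8(J_1-J_2)BA^3\right]. \tag{B5}
$$

The first two terms are independent of $\Sigma$. They are the gauged Wess–Zumino term for constant sources and vanishing pion field. For constant fields, Eq. (A2) gives

$$
i\sum c_i\mathcal L_i={\rm tr}\left[2c_4B\{A,v^2\}+2c_3B\{A,V^2\}+4(c_4-c_1+c_2)BA^3-4(c_1+c_2)B^3A\right]. \tag{B6}
$$

The factor $i$ is supplied by the continuation of $\varepsilon$ to Minkowski space. Comparison with Eq. (B5) yields Eq. (17) up to a common sign.

In the convention of Ref. [2], the direct $\pi^0\gamma\gamma$ vertex is $1-c_4$ times the full anomalous amplitude. Here that vertex is the triangle with two local vector vertices. Its ratio to the full amplitude is

$$
2\int_0^\infty ds\,\frac{s\,\Sigma\,(\Sigma-s\Sigma')}{X^3}=1-2(J_1+J_2),
$$

which fixes the sign as written in Eq. (17).
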